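\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}
\title[Stable bundles of arbitrary rank on Hopf manifolds]
{Stable bundles of arbitrary rank on generic Hopf manifolds}
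\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stable holomorphic vector bundles of every rank on a generic
Hopf manifold of dimension $n \geq 3$, and we determine their moduli spaces as
complex spaces. Stable bundles of rank $r \geq 2$ exist exactly when
$r \geq n-1$. The moduli spaces are smooth in all ranks if and only if $n=3$.
For $n \geq 5$, the connected components of the moduli spaces with fixed
determinant are precisely the connected quasi-projective schemes defined over
$\overline{\mathbb{Q}}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about stable vector bundles on diagonal Hopf manifolds of
dimension $n \geq 3$. Such a manifold is the quotient of
$\CC^n \backslash \{0\}$ by a linear contraction
$\mathrm{diag}(\mu_1,\dots,\mu_n)$. It is called {\em classical} when the
$\mu_i$ are all equal, and {\em generic} when they satisfy no multiplicative
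relation. A generic Hopf manifold is not K\"ahler, has no non-constant
meromorphic function, and contains only $n$ irreducible hypersurfaces.

On classical Hopf manifolds, Verbitsky \cite{V1} proved that stable bundles are
twists of pullbacks from $\PP^{n-1}$. On all diagonal Hopf manifolds, he showed
that they are equivariant under a torus, and hence filtrable \cite{V2}.
Recently, Ornea and Verbitsky \cite{OV2} obtained an algebraisation theorem, and
filtrability, for reflexive sheaves on normal subvarieties of dimension at least
three of arbitrary Hopf manifolds.

Explicit classifications are available in fewer cases. Mall \cite{Ma2} treated
bundles with trivial pullback to the universal cover. Moraru
\cite[Theorem 4.11]{Mo} considered stable bundles of rank two on generic Hopf
manifolds; as we explain in Remark \ref{correction}, her statement needs a
correction. Our approach uses the filtrations by which Klyachko \cite{K1,K2}
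described toric vector bundles. Moduli of toric bundles and sheaves were
constructed by Payne \cite{P1} and Kool \cite{Ko}. Payne and N{\o}dland \cite{N}
proved Murphy's law, in the sense of Vakil \cite{Va}, for toric bundles on toric
varieties that depend on the singularity to be realised. In the present paper
the manifold is fixed, the bundles are stable, and we determine whole connected
components.

We proceed as follows. The second section collects facts about line bundles and
systems of flags. In the third section, we classify the stable bundles of every
rank on a generic Hopf manifold, and show that they exist in rank $r \geq 2$ if
and only if $r \geq n-1$ (Theorem \ref{classification}). This part combines the
ideas of \cite{V2,OV2} with those of \cite{K1}. The last section contains our
main results. We identify the moduli spaces, with their possibly non-reduced
structure, with explicit quotients (Theorem \ref{moduli}). We then show that the
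components of the moduli spaces with fixed determinant are smooth and
unirational for $n=3$, and that they can be singular for $n=4$. For $n \geq 5$,
they are exactly the connected quasi-projective schemes over $\overline{\QQ}$
(Theorem \ref{components}). We do not determine the full list of schemes that
occur for $n=4$.

\section{Preliminaries}

Let $\CC^n_\ast := \CC^n \backslash \{0\}$, with $n \geq 3$. Throughout, $X$ is
the quotient of $\CC^n_\ast$ by the group generated by
$z \mapsto \mu z = (\mu_1 z_1, \dots, \mu_n z_n)$, where $0<|\mu_i|<1$.

\subsection{Notation}

\begin{itemize}
\item For $\alpha \in \ZZ^n$, we write $z^\alpha = \prod z_i^{\alpha_i}$. Thus
$X$ is generic if and only if $\mu^\alpha \neq 1$ for all $\alpha \neq 0$.
\item $p: \CC^n_\ast \to X$ is the quotient map, and $H_i := p(\{z_i=0\})$.
\item $U_k := \{z_k \neq 0\}$ and $\TT := U_1 \cap \dots \cap U_n$. The unit
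vectors are $e_1,\dots,e_n$.
\item $w_i := -\ln|\mu_i| > 0$.
\item $A$ always denotes a finite-dimensional local $\CC$-algebra, with maximal
ideal $\mm$. For a vector space $V$, we set $V_A := A \otimes V$.
\end{itemize}

\subsection{Line bundles, degree and stability}

For $a \in \CC^\ast$, let $L_a$ be the line bundle whose local sections are the
functions satisfying $f(\mu z) = af(z)$. The map $a \mapsto L_a$ identifies
$\CC^\ast$ with $\mathrm{Pic}(X)$ \cite{Ma1}, and
$\mathcal{O}_X(H_i) = L_{\mu_i}$. If $X$ is generic, global sections of line
bundles are multiples of monomials, so the $H_i$ are the only irreducible
hypersurfaces.

For any Gauduchon metric, the degree is a continuous homomorphism
$\CC^\ast \to \RR$ that is positive on $\mathcal{O}_X(H_i)$. Up to a positive
factor, we therefore have
\[ \deg L_a = -\ln|a|, \]
and slope stability does not depend on the metric. Let $\mathcal{M}_r$ be the
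moduli space of stable bundles of rank $r$. It is a complex space whose germ at
a bundle is the base of its universal deformation \cite{KO,LT}. We denote by
$\mathcal{M}_{r,\delta}$ the fibre of $\det: \mathcal{M}_r \to \mathrm{Pic}(X)$
over $L_\delta$.

\subsection{Systems of flags}

A {\em system} indexed by a finite set $I$ is a finite-dimensional vector space
$V$ with flags
\[ 0 = V_i^0 \subsetneq V_i^1 \subsetneq \dots \subsetneq V_i^{m_i} = V,
\qquad i \in I. \]
A flag is {\em trivial} if $m_i=1$. The pairs $(i,t)$ with $1 \leq t \leq m_i$
are the {\em levels}, and $\gr_i^t V := V_i^t/V_i^{t-1}$. The system is
{\em simple} if the only endomorphisms preserving all the flags are scalars.

A {\em weighting} is a real function $\omega(i,t)$ on the levels, strictly
increasing in $t$. For a subspace $V' \subset V$, set
\[ \omega(V') := \sum_{i,t} \omega(i,t)
\dim \frac{V' \cap V_i^t}{V' \cap V_i^{t-1}}. \]
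We call $\omega(V')/\dim V'$ the {\em mean weight} of $V'$. The system is
{\em stable} if
\begin{equation}\label{stability}
\frac{\omega(V')}{\dim V'} > \frac{\omega(V)}{\dim V}
\qquad \text{for all } 0 \neq V' \subsetneq V,
\end{equation}
and {\em semistable} if the weak inequalities hold. Adding a constant to the
weights of one flag does not affect these notions. We may thus specify a
weighting by the {\em gaps} $c_i^t = \omega(i,t+1)-\omega(i,t)$ at the proper
subspaces $V_i^t$, and take $\omega(V') = -\sum c_i^t \dim (V' \cap V_i^t)$.

We shall use the following standard facts.

(S1) Regard weighted systems as spaces with $\RR$-indexed filtrations. The
semistable ones of a given mean weight form an abelian category. Its subobjects
are the subspaces of that mean weight, and its simple objects are the stable
systems (see \cite{FW}). In particular, stable systems are simple.

(S2) Let $\Fl$ be the product of flag varieties parametrising the systems on
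$V=\CC^r$ with given $\dim V_i^t$. Only finitely many lists of dimensions
$\dim (V' \cap V_i^t)$ are possible. Hence the stable and semistable loci are
Zariski open and defined over $\QQ$, and for $\omega'$ close to $\omega$,
\[ \Fl^s(\omega) \subset \Fl^s(\omega') \subset \Fl^{ss}(\omega). \]
For rational weights, \eqref{stability} is Mumford's numerical criterion
\cite{MFK}. It follows that, for any weighting, $\Fl^s$ is a principal
$\PGL(V)$-bundle over a quasi-projective variety defined over $\QQ$.

\begin{example}\label{pivots}
Given real numbers $(a_l)_{l \in J}$, filter $\CC^J$ by giving the weight $a_l$
to the $l$-th basis vector. Call $B \subset J$ a {\em base} of a subspace $V'$
if the projection $V' \to \CC^B$ is an isomorphism. An echelon basis of $V'$
shows that this filtration contributes $\max_B \sum_{l \in B} a_l$ to
$\omega(V')$. If $V'$ is not a coordinate subspace, then any base can be turned
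into another by exchanging one element.
\end{example}

\subsection{Compatibility conditions}

Let $\Sigma$ be a simplicial complex with vertex set $I$; graphs are regarded as
one-dimensional complexes. A basis is {\em adapted} to a flag if each subspace
of the flag is spanned by basis vectors. A {\em $\Sigma$-system} is a system
such that, for each face $\sigma$, the flags indexed by $\sigma$ have a common
adapted basis. This always holds for two flags.

Given a $\Sigma$-system $V$, let $O_\sigma$ be the $\GL(V)$-orbit of
$(V_i^\bullet)_{i \in \sigma}$. The {\em $\Sigma$-scheme} of $V$ is the
scheme-theoretic intersection
\[ Y := \bigcap_{\sigma \in \Sigma} \mathrm{pr}_\sigma^{-1}(O_\sigma)
\subset \Fl \]
(compare \cite{P1,BV}). It is locally closed, and it is defined over $\QQ$
because each $O_\sigma$ contains a tuple of coordinate flags. Since orbit maps
are smooth, an $A$-point of $\Fl$ lies in $Y$ if and only if its flags are
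{\em constant} on each face $\sigma$. By this we mean that some element of
$\GL(V_A)$ carries them to $(A \otimes V_i^\bullet)_{i \in \sigma}$. By (S2),
the quotient $Y^s/\PGL(V)$ is a quasi-projective scheme defined over $\QQ$, for
any weighting.

We denote by $\Sigma_n$ the complex of proper subsets of $\{1,\dots,n\}$, and by
$K_m$ and $K_{m,m}$ the complete and complete bipartite graphs.

\section{Holomorphic vector bundles of arbitrary rank}

\subsection{Constructing vector bundles}

A {\em filtered system} is a $\Sigma_n$-system $V$ together with integers
$\nu(i,1) < \dots < \nu(i,m_i)$, called its {\em jumps}. Equivalently, it is a
space with $n$ increasing filtrations
\[ F_i(s) := \sum_{\nu(i,t) \leq s} V_i^t, \qquad s \in \ZZ, \]
any $n-1$ of which have a common adapted basis. It is {\em normalised} if
$\nu(i,1)=0$ for all $i$. We always give it the weighting
$\omega(i,t) = w_i \nu(i,t)$. Thus
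\[ \omega(V') = \sum_i w_i d_i(V'), \qquad
d_i(V') := \sum_s s \dim \frac{V' \cap F_i(s)}{V' \cap F_i(s-1)}. \]

\begin{remark}\label{rounding}
Let $\omega$ be any weighting on a $\Sigma_n$-scheme $Y$. For $c$ large, take
the jumps $\nu(i,t) = \lfloor c\,\omega(i,t)/w_i \rfloor$ and normalise them.
By (S2), their stable locus satisfies
$Y^s(\omega) \subset Y^s(\nu) \subset Y^{ss}(\omega)$.
\end{remark}

Define a sheaf $\mathcal{E}(V)$ on $\CC^n_\ast$ as follows. Its sections over
$\Omega$ are the holomorphic maps $f: \Omega \cap \TT \to V$ such that, whenever
a linear form $\lambda$ vanishes on $F_i(s-1)$, the function
$z_i^{-s}\lambda(f)$ extends across the points of $\Omega$ where only $z_i$
vanishes. Let $v_1,\dots,v_r$ be a basis adapted to the $F_i$ with $i \neq k$.
Define $\alpha_l \in \ZZ^n$ by $\alpha_{l,k}=0$ and
$\alpha_{l,i} = \min\{s : v_l \in F_i(s)\}$ for $i \neq k$. By Hartogs' theorem,
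\begin{equation}\label{frame}
z^{\alpha_1}v_1, \dots, z^{\alpha_r}v_r
\end{equation}
is a frame of $\mathcal{E}(V)$ on $U_k$. So $\mathcal{E}(V)$ is locally free.

Let $\psi$ be an automorphism of $V$ preserving the filtrations. The sections
with $\psi f(\mu z) = f(z)$ form a vector bundle $E(V,\psi)$ on $X$. Writing
$E(V) := E(V,1)$ and $d = (d_1,\dots,d_n)$, we have
\[ E(V,a^{-1}) = L_a \otimes E(V), \qquad \det E(V) = L_{\mu^{-d(V)}}, \qquad
\deg E(V) = -\omega(V). \]
Adding $\alpha_i$ to the jumps of the $i$-th flag, for each $i$, tensors the
bundle by $L_{\mu^{-\alpha}}$.

The next proposition is the counterpart of Klyachko's theorem \cite{K1} on a
generic Hopf manifold. The first step in recovering $V$ from a bundle is a case
of the algebraisation theorem of \cite{OV2}; we prove it with a compact
operator, following the method of \cite{OV1}.

\begin{proposition}\label{equivalence}
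Let $X$ be generic, and let $\Lambda$ be a set of representatives of
$\CC^\ast/\{\mu^\alpha : \alpha \in \ZZ^n\}$. Consider the pairs $(V,\psi)$ such
that $\psi$ has its eigenvalues in $\Lambda$, morphisms being the filtered
linear maps that commute with $\psi$. Then $(V,\psi) \mapsto E(V,\psi)$ is an
equivalence with the category of holomorphic vector bundles on $X$.
\end{proposition}
\begin{proof}
A morphism $E(V,\psi) \to E(V',\psi')$ restricts to a holomorphic map
$f = \sum f_\alpha z^\alpha$ from $\TT$ to $\Hom(V,V')$ with
$\mu^\alpha \psi' f_\alpha = f_\alpha \psi$. For $\alpha \neq 0$, the operators
$\mu^\alpha\psi'$ and $\psi$ have no common eigenvalue, so $f_\alpha=0$. A
constant map extends across $\{z_i=0\}$ if and only if it respects $F_i$. The
functor is therefore fully faithful.

Let $E$ be a bundle of rank $r$ and set $\mathcal{E} = p^\ast E$. As $n \geq 3$,
its direct image $\bar{\mathcal{E}}$ on $\CC^n$ is coherent, by Siu's extension
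theorem \cite{S}. Pullback by $\mu$ gives an operator $T$, which maps sections
over $\Omega$ bijectively to sections over $\mu^{-1}\Omega$. Choose minimal
generators $s_1,\dots,s_m$ of the stalk $\bar{\mathcal{E}}_0$. Near a small
closed ball centred at $0$, we have $Ts_j = \sum_l a_{lj}s_l$, and the matrix
$a(0)$ is invertible. The operator
\[ T'f := a(z)f(\mu z) \]
on bounded holomorphic maps from the open ball to $\CC^m$ is compact, by
Montel's theorem. Let $\chi$ be the characteristic polynomial of $a(0)$. By
Riesz's theory, this Banach space is a sum $N' \oplus N''$ of invariant
subspaces, with $N'$ finite-dimensional and $\chi(T')$ invertible on $N''$.
Evaluation at $0$ intertwines $T'$ with $a(0)$, so it kills $N''$ and maps $N'$
onto $\CC^m$.

The germs $\sum f_js_j$, $f \in N'$, thus form a finite-dimensional space $N$
that generates $\bar{\mathcal{E}}_0$ and satisfies $TN=N$. Applying powers of
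$T$, we see that the elements of $N$ extend to $\CC^n$ and generate
$\mathcal{E}$ everywhere. Choose a basis of $N$ consisting of generalised
eigenvectors of $T$. Each of them can be written $z^\alpha v$, where $v$ is a
meromorphic section, holomorphic on $\TT$, that is a generalised eigenvector
with eigenvalue in $\Lambda$. These sections $v$ span a $T$-invariant space $V$;
set $\psi := T|_V$.

We claim that a basis of $V$ is independent over the meromorphic functions. Take
a basis $v_1,v_2,\dots$ in which $\psi$ is upper triangular. Suppose that
$v_1,\dots,v_k$ are independent, with complex span $V_k$, and that
$v_{k+1} = \sum_{l \leq k} f_lv_l$. After multiplication by a monomial,
$v_1 \wedge \dots \wedge v_k$ is a section of some $\bigwedge^k E \otimes L_a$.
It therefore vanishes on no hypersurface of $\TT$, and the $f_l$ define a
holomorphic map $f:\TT \to V_k$. For some $\lambda \in \Lambda$, we have
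$(T-\lambda)v_{k+1} \in V_k$, so that $(\mu^\alpha\psi-\lambda)f_\alpha = 0$ for
all $\alpha \neq 0$. Hence $f$ is constant, a contradiction. It follows that
$\dim V = r$ and that $V$ trivialises $\mathcal{E}$ on $\TT$.

For each $k$, choose $r$ of the generators $z^{\alpha}v$ that form a basis of
the fibre at $e_k$. The corresponding $v$ form a basis of $V$, so these sections
are a frame on $\TT$. Their determinant can vanish only on coordinate
hyperplanes that miss $e_k$; they are thus a frame on $U_k$. Let $F_i(s)$ be the
set of $v \in V$ such that $z_i^sv$ has no pole along $\{z_i=0\}$. The chosen
basis is adapted to the $F_i$ with $i \neq k$, and the frame is \eqref{frame} up
to powers of $z_k$. Consequently, $E \cong E(V,\psi)$.
\end{proof}

\subsection{Stable bundles}

The following criterion has a well-known analogue for toric bundles
\cite{K2,Ko}.

\begin{proposition}\label{criterion}
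On any diagonal Hopf manifold, $E(V)$ is stable if and only if the filtered
system $V$ is stable.
\end{proposition}
\begin{proof}
Let $V' \subset V$ be a subspace. The sections with values in $V'$ form a
coherent subsheaf of $E(V)$. Using a basis adapted to both $V'$ and $F_i$ near
the general point of $H_i$, we find that its determinant is $L_{\mu^{-d(V')}}$.
Its degree is thus $-\omega(V')$.

It remains to show that a subsheaf $\mathcal{S}$ of rank $k$ has degree at most
$-\omega(V')$ for some $V'$ of dimension $k$. Write
$\det\mathcal{S} = L_{a^{-1}}$. The inclusion of $\mathcal{S}$ gives a non-zero
section of $\bigwedge^k E(V) \otimes L_a$. On $\TT$, this is a map
$\xi = \sum \xi_\alpha z^\alpha$ to $\bigwedge^k V$ with decomposable values.
The exponents that occur are bounded below and satisfy $\mu^\alpha=a$, so there
are finitely many. Let $\alpha$ be the largest in lexicographic order. Then
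$\xi_\alpha$ satisfies the Pl\"ucker relations, and so spans $\bigwedge^k V'$
for some $V'$. Expanding $\xi$ in a basis adapted to $V'$ and $F_i$, we get
$\alpha_i \geq d_i(V')$. Hence
$\deg\mathcal{S} = -\sum w_i\alpha_i \leq -\omega(V')$.
\end{proof}

\begin{proposition}\label{existence}
Every diagonal Hopf manifold of dimension $n \geq 3$ carries stable bundles of
every rank $r \geq n-1$.
\end{proposition}
\begin{proof}
We use syzygy bundles of monomials, whose stability on projective spaces is
studied in \cite{Br,Co,MM}. Let $\kappa = (n-1)/n$ and $\epsilon>0$. Set
$a_l = (\kappa+\epsilon)e_l \in \RR^n$ for $l \leq n$. Choose distinct vectors
$a_{n+1},\dots,a_{r+1}$ whose coordinates lie in $(0,\kappa)$ and add up to $1$.
The numbers $(a_{l,i})_l$ define a weighted flag on
\[ V := \{ x \in \CC^{r+1} : x_1 + \dots + x_{r+1} = 0\} \]
for each $i$, as in Example \ref{pivots}. If $(b_l)$ is the standard basis of
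$\CC^{r+1}$ and $k \leq n$, the vectors $b_l-b_k$, $l \neq k$, are adapted to
all flags but the $k$-th. So $V$ is a $\Sigma_n$-system, and
$\omega(V) = r+n\epsilon$.

Let $V'$ be a subspace of dimension $h$, with $0<h<r$. Let $V_0'$ be the
subspace of $V'$ defined by $x_l=0$ for $l>n$, and let $h_0$ be its dimension.
Choose a set $B_1$ of indices greater than $n$ such that
$V'/V'_0 \to \CC^{B_1}$ is an isomorphism. The union of $B_1$ with any base of
$V'_0$ is a base of $V'$.

If $h_0>0$, at least $h_0+1$ coordinates are non-zero on $V'_0$, and each of
them belongs to a base of $V_0'$. Hence
\[ \omega(V') \geq (h-h_0) + (h_0+1)(\kappa+\epsilon). \]
The right side equals $h+n\epsilon$ if $h_0=n-1$, and is at least $h+1/n$
otherwise. If $h_0=0$, then $B_1$ is a base. As $V'$ is not a coordinate
subspace, we can exchange some $l \in B_1$ for some $l' \notin B_1$, so
\[ \omega(V') \geq h + \sum_i \max(a_{l',i}-a_{l,i},0). \]
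The last sum has a positive lower bound independent of $V'$ and $\epsilon$.

For small $\epsilon$, we thus have $\omega(V') \geq h+n\epsilon$ in all cases,
and $V$ is stable. We conclude by Remark \ref{rounding} and Proposition
\ref{criterion}.
\end{proof}

\begin{theorem}\label{classification}
Let $X$ be a generic Hopf manifold of dimension $n \geq 3$.

(i) The stable bundles on $X$ are the bundles $L_a \otimes E(V)$, where
$a \in \CC^\ast$ and $V$ is a normalised filtered system satisfying
\eqref{stability}. The bundle determines $a$ and the isomorphism class of $V$.

(ii) There is a stable bundle of rank $r \geq 2$ on $X$ if and only if
$r \geq n-1$.
\end{theorem}
\begin{proof}
If $E(V,\psi)$ is stable, the endomorphism induced by $\psi$ is a scalar. After
shifting the jumps, (i) follows from Propositions \ref{equivalence} and
\ref{criterion}.

A theorem of Klyachko \cite[Theorem 6.1.2]{K1} (see also \cite{Ka}) states that
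finitely many flags in $\CC^r$ have a common adapted basis as soon as any $r+1$
of them do. If $2 \leq r \leq n-2$, a $\Sigma_n$-system of dimension $r$ is
therefore a direct sum of lines, and is not stable. With Proposition
\ref{existence}, this proves (ii).
\end{proof}

\begin{corollary}\label{rank two}
A generic Hopf manifold of dimension $n \geq 4$ has no stable rank-2 bundle. For
$n=3$, the stable rank-2 bundles are the bundles $L_a \otimes E$ with
\[ 0 \longrightarrow \mathcal{O}_X
\xrightarrow{(z_1^{k_1},z_2^{k_2},z_3^{k_3})}
\bigoplus_{i=1}^3 \mathcal{O}_X(k_iH_i) \longrightarrow E \longrightarrow 0, \]
where the $k_i$ are positive integers such that $k_1w_1$, $k_2w_2$, $k_3w_3$
satisfy the three strict triangle inequalities.
\end{corollary}
\begin{proof}
The first statement is contained in Theorem \ref{classification}. A simple
system of three flags in a plane consists of three distinct lines. We may take
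$V = \CC^3/\langle e_1+e_2+e_3 \rangle$, with lines $\langle e_i \rangle$ and
jumps $(-k_i,0)$. The map $(f_i) \mapsto \sum f_iz_i^{-k_i}e_i$ identifies $E$
with $E(V)$, and \eqref{stability} reads $2k_iw_i < \sum_j k_jw_j$ for all $i$.
\end{proof}

\begin{remark}\label{correction}
In \cite[Proposition 4.5 and Theorem 4.11]{Mo}, stable rank-2 bundles are
asserted to exist for all $n \geq 3$. They are obtained there as extensions of
the ideal sheaf $(z_i^{k_i},z_j^{k_j})$ by a line bundle, with class given by a
non-constant monomial in the other variables. For $n \geq 4$, this monomial has
zeros on $H_i \cap H_j$, so the extension is not locally free. For $n=3$, the
stability condition given there is one of the three inequalities of Corollary
\ref{rank two}, and all three are needed.
\end{remark}

\section{Moduli spaces}

From now on, $X$ is generic.

\subsection{The complex structure}

\begin{theorem}\label{moduli}
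The map $(a,V) \mapsto L_a \otimes E(V)$ is an isomorphism of complex spaces
\[ \CC^\ast \times \coprod_{(Y,\nu)} Y^s(\nu)/\PGL_r
\longrightarrow \mathcal{M}_r, \]
where $Y$ runs through the $\Sigma_n$-schemes on $\CC^r$ and $\nu$ through the
normalised jumps. For each $\delta$, the space $\mathcal{M}_{r,\delta}$ is the
disjoint union of $r$ copies of each $Y^s(\nu)/\PGL_r$.
\end{theorem}
\begin{proof}
The maps $\GL_r \to O_\sigma$ have local holomorphic sections, so the frames
\eqref{frame} can be chosen holomorphically, locally on $Y$. We thus get a
$\GL_r$-equivariant family of bundles parametrised by $\CC^\ast \times Y^s$, and
the map is holomorphic. It is bijective by Theorem \ref{classification}. It
suffices to prove that it induces isomorphisms of completed local rings, that
is, bijections on $A$-points supported at a given point $(a,V)$.

On the left, such an $A$-point consists of $\tilde a \in a+\mm$ and the
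isomorphism class of an $A$-point $\tilde V$ of $Y$ reducing to $V$. On the
right, it is the isomorphism class of a locally free
$\mathcal{O}_X \otimes A$-module $\tilde E$ reducing to $L_a \otimes E(V)$.
Choose $\Lambda$ containing $a^{-1}$. As an $\mathcal{O}_X$-module, the image of
$(\tilde a,\tilde V)$ is $E(\tilde V,\tilde a^{-1})$. Injectivity therefore
follows from the full faithfulness in Proposition \ref{equivalence}.

Now let $\tilde E$ be given. It is a vector bundle on $X$, so
$\tilde E = E(\tilde V,\psi)$, and $A$ acts on the pair $(\tilde V,\psi)$. The
fibres of $\tilde E$ are free $A$-modules of rank $r$. The fibre at
$p(1,\dots,1)$ is $\tilde V$. By \eqref{frame}, the fibre at $p(e_k)$ is
\[ \bigoplus_{\alpha \in \ZZ^{n-1}}
\Big( F(\alpha) \Big/ \sum_{i \neq k} F(\alpha-e_i) \Big),
\qquad F(\alpha) := \bigcap_{i \neq k} F_i(\alpha_i). \]
As $A$ is local, each summand is free. Lift bases of the summands to vectors
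$v_l \in F(\alpha_l)$, $1 \leq l \leq r$. By induction on $\alpha$, the module
$F(\alpha)$ is generated by the $v_l$ with $\alpha_l \leq \alpha$
coordinatewise. The $v_l$ are therefore an $A$-basis of $\tilde V$ adapted to
the $F_i$ with $i \neq k$. It follows that
$\tilde E/\mm\tilde E = E(\tilde V/\mm\tilde V,\psi)$. By Proposition
\ref{equivalence}, $(\tilde V,\psi)$ reduces to $(V,a^{-1})$, and so $\tilde V$
is an $A$-point of $Y$.

Suppose that $\psi$ is congruent to an element of $A$ modulo $\mm^s$. The
difference defines an element of $(\mm^s/\mm^{s+1}) \otimes \End V$ that
preserves the flags, and this is a scalar because $V$ is simple. By induction,
$\psi \in A$, which proves surjectivity.

The last statement holds because the determinant map is
$(a,V) \mapsto a^r\mu^{-d(V)}$, where $d(V)$ depends only on $(Y,\nu)$.
\end{proof}

\subsection{Hopf threefolds}

Given a system $V$, let $\nn_i$ be the space of endomorphisms that map $V_i^t$
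into $V_i^{t-1}$ for all $t$.

\begin{proposition}\label{threefolds}
If $n=3$, every connected component of $Y^s/\PGL_r$ is smooth and unirational,
of dimension
\[ 1-r^2 + \sum_i \dim \nn_i - \sum_{i<j} \dim (\nn_i \cap \nn_j). \]
\end{proposition}
\begin{proof}
The trace form identifies the cotangent space of $\Fl$ with
$\nn_1 \oplus \nn_2 \oplus \nn_3$. The conormal space of the orbit
$O_{\{i,j\}}$ is $\{(x,-x) : x \in \nn_i \cap \nn_j\}$. A linear relation among
the three conormal spaces amounts to an element of
$\nn_1 \cap \nn_2 \cap \nn_3$. This is a nilpotent endomorphism of the system,
so it vanishes at stable points. The intersection defining $Y$ is thus
transverse along $Y^s$, which gives smoothness and the dimension.

It remains to see that the irreducible components of $Y$ are unirational. The
preimage of $Y$ in the space of triples of complete flags is a finite union of
$\Sigma_3$-schemes, so we may assume that the flags are complete. Using $\GL_r$,
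fix the first two flags $C$ and $C'$. We argue as in \cite{Cu}. The third flag
is joined to $C$ by a unique minimal gallery $C=C_0,C_1,\dots,C_l$ of a fixed
reduced type. Given $C_{s-1}$, the flag $C_s \neq C_{s-1}$ varies in a
projective line, on which the position relative to $C'$ is constant away from
one point. If we prescribe the positions of all the $C_s$ relative to $C'$, each
stage is therefore empty, a section, or an open subset of a $\PP^1$-bundle over
the previous stage. The possible third flags thus form a finite union of
rational varieties.
\end{proof}

\subsection{Refining flags}

In higher dimensions, we compare different complexes. Write
$\Sigma' \preceq \Sigma$ if the following holds. For every weighted
$\Sigma'$-scheme $Y'$ on a space $W$, there are a weighted $\Sigma$-scheme $Y$
on a space $V = W \otimes P$ and an equivariant open and closed embedding
\[ \GL(V) \times^{\GL(W)} (Y')^{ss} \longrightarrow Y^{ss} \]
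under which the stable points on the two sides correspond. This relation is
transitive. Adding trivial flags shows that $K_m \preceq K_n$ for $m \leq n$.

A $\Sigma$-system $P$ is {\em rigid} if its orbit and its $\Sigma$-scheme have
the same tangent space at $P$. A level $(i,t)$ of $P$ is {\em simple} if
$\gr_i^tP$ is simple for the flags induced by the $P_j^\bullet$ with $j$
adjacent to $i$. For a face $\sigma$, an adapted basis gives a decomposition
\begin{equation}\label{splitting}
P = \bigoplus_{\mathbf{t}} P_{\mathbf{t}}, \qquad
P_i^t = \bigoplus_{t_i \leq t} P_{\mathbf{t}}, \qquad
\mathbf{t} = (t_i)_{i \in \sigma}.
\end{equation}
Given a set $I'$ of levels, let $\Sigma(P,I')$ be the complex on $I'$ whose
faces are the subsets $\{(i,t_i)\}_{i \in \sigma}$ with $\sigma \in \Sigma$ and
$P_{\mathbf{t}} \neq 0$. This complex is akin to the branched covers of fans in
\cite{P2}.

\begin{proposition}\label{refinement}
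Let $P$ be a rigid $\Sigma$-system that is stable for some weighting $\omega$,
and let $I'$ be a set of simple levels. Then $\Sigma(P,I') \preceq \Sigma$.
\end{proposition}
\begin{proof}
Let $Y' \subset \Fl'$ be a $\Sigma(P,I')$-scheme on $W$, with weighting
$\omega'$. A point $G$ of $\Fl'$ consists of flags $W_{(i,t)}^\bullet$. For
levels outside $I'$, we take the trivial flag with weight $0$. Let $\Psi(G)$ be
the system on $V = W \otimes P$ whose $i$-th flag consists of the subspaces
\[ W \otimes P_i^{t-1} + W_{(i,t)}^u \otimes P_i^t. \]
Then $\Psi: \Fl' \to \Fl$ is a $\GL(W)$-equivariant closed embedding.

{\em Step 1: there is a $\Sigma$-scheme $Y$ with $\Psi^{-1}(Y)=Y'$.}
Let $G$ be an $A$-point of $\Fl'$ and let $\sigma$ be a face. By
\eqref{splitting}, the flags of $\Psi(G)$ indexed by $\sigma$ are direct sums of
the flags $W_{(i,t_i)}^\bullet \otimes P_{\mathbf{t}}$ on the modules
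$W_A \otimes P_{\mathbf{t}}$. If $G$ lies in $Y'$, each summand is constant and
has an adapted basis. So $\Psi$ maps $Y'$ into a single $\Sigma$-scheme $Y$.

Conversely, suppose that $\Psi(G)$ lies in $Y$, and fix $G_0 \in Y'(\CC)$. Some
element of $\GL(V_A)$ carries the flags of $\Psi(G)$ indexed by $\sigma$ to
those of $\Psi(G_0)$. It preserves the $W_A \otimes P_i^t$ for $i \in \sigma$.
It therefore acts on the multigraded pieces $W_A \otimes P_{\mathbf{t}}$, and it
matches the induced flags there. Thus $G$ and $G_0$, restricted to
$\{(i,t_i)\}_{i \in \sigma}$, become isomorphic after taking direct sums of
$\dim P_{\mathbf{t}}$ copies. The Krull--Schmidt theorem holds for finite
$A$-modules with families of submodules, so these restrictions are isomorphic
whenever $P_{\mathbf{t}} \neq 0$. Hence $G$ lies in $Y'$.

{\em Step 2: deformations.}
Let $Y_0$ be the $\Sigma$-scheme of the system $W \otimes P$, with flags
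$W \otimes P_i^\bullet$, and let $O$ be its orbit. The tangent spaces of $Y_0$
and $O$ are obtained from those for $P$ by tensoring with $\End W$, so they
agree. As $O$ is smooth, it is an open subscheme of $Y_0$. The stabiliser of
$W \otimes P$ is $\GL(W)$, because $P$ is simple. Let $c: Y \to Y_0$ forget the
additional subspaces, and let $\Phi$ be its fibre over $W \otimes P$. Then
\[ c^{-1}(O) = \GL(V) \times^{\GL(W)} \Phi. \]

By Step 1, $\Psi(Y')$ is a closed subscheme of $\Phi$. To see that it is open,
consider an $A$-point of $\Phi$ reducing to a point of $\Psi(Y')$. Let
$(i,t) \in I'$ and $N = \gr_i^tP$. Each additional subspace at this level gives
a direct summand $S \subset W_A \otimes N$, which reduces to $S_0 \otimes N$ for
some $S_0 \subset W$. Writing $W = S_0 \oplus S_1$, we see that $S$ is the graph
of an element
\[ f \in \mm \otimes \Hom(S_0,S_1) \otimes \End N. \]
Let $j$ be adjacent to $i$, and let $N' \subset N$ belong to the flag induced by
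$P_j^\bullet$. Since the flags are constant on the edge $\{i,j\}$, the module
$S \cap (W_A \otimes N')$ has the same length as $A \otimes S_0 \otimes N'$. It
projects injectively into the latter, and so bijectively. Hence $f$ maps
$S_0 \otimes N'$ into $A \otimes S_1 \otimes N'$. As the level is simple, we get
$f \in \mm \otimes \Hom(S_0,S_1) \otimes \mathrm{id}_N$. The $A$-point thus lies
in $\Psi(\Fl') \cap Y = \Psi(Y')$. So $\Psi(Y')$ is an open and closed subscheme
of $\Phi$.

{\em Step 3: stability.}
Weight the refined flags by
\[ \omega_\epsilon(i,(t,u)) := \omega(i,t) +
\epsilon\,\frac{\omega'((i,t),u)}{\dim \gr_i^tP}. \]
As in (S2), for small $\epsilon>0$, every strict inequality between mean weights
that holds at $\epsilon=0$ persists, at all points of $\Fl$. In particular,
$c(Y^{ss}) \subset Y_0^{ss}$. Moreover, to test the (semi)stability of
$\Psi(G)$, we need only consider the subspaces of $W \otimes P$ that have the
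same mean weight as $P$ at $\epsilon=0$. By (S1), these are the spaces
$W' \otimes P$, and
\[ \omega_\epsilon(W' \otimes P) = \omega(P)\dim W' + \epsilon\,\omega'(W'). \]
So $\Psi(G)$ is (semi)stable if and only if $G$ is.

Finally, $O$ is closed in $Y_0^{ss}$. Indeed, if a semistable system $V_1$ lies
in the closure of $O$, the space $\Hom(P,V_1)$ of flag-preserving maps has
dimension at least $\dim W$, by semicontinuity. By (S1), the evaluation map
$\Hom(P,V_1) \otimes P \to V_1$ is injective, and hence an isomorphism of
systems. Thus $c^{-1}(O) \cap Y^{ss}$ is open and closed in $Y^{ss}$. Together
with Step 2, this proves the proposition.
\end{proof}

\begin{lemma}\label{complete graph}
For $n \geq 4$, we have $K_n \preceq \Sigma_n$.
\end{lemma}
\begin{proof}
Let $Q = \CC^n/\langle e_1+\dots+e_n \rangle$ and $P = \bigwedge^2 Q$, with
flags $0 \subset P_i \subset P$, where $P_i = e_i \wedge Q$. For each $k$, the
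vectors $e_i \wedge e_j$ with $i<j$ and $i,j \neq k$ form a basis adapted to all
flags but the $k$-th. Each of these vectors lies in exactly two of the $P_i$
with $i \neq k$. So $P$ is a $\Sigma_n$-system, and the levels $(i,1)$ give the
complex $K_n$. The $n-1$ lines $P_i \cap P_j$ form a projective frame of $P_i$,
so these levels are simple. As the $P_i$ meet pairwise and span $P$, the system
$P$ is also simple.

To prove stability, take all gaps equal to $1$, and choose a hermitian product
invariant under the symmetric group. Let $\pi_i$ be the orthogonal projection
onto $P_i$. The symmetric group acts irreducibly on $P$, so $\sum \pi_i$ is a
scalar $\lambda$. If $\pi'$ is the orthogonal projection onto a subspace $P'$,
then
\[ \sum_i \dim (P' \cap P_i) \leq \sum_i \mathrm{tr}(\pi'\pi_i)
= \lambda \dim P'. \]
Equality holds exactly when $\pi'$ commutes with every $\pi_i$. By simplicity,
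this means that $P'=0$ or $P'=P$. So $P$ is stable.

To prove rigidity, let $(\tilde P_i)$ be an $A$-point of the $\Sigma_n$-scheme
reducing to $P$. Each $\tilde P_i \cap \tilde P_j$ is generated by a lift
$v_{ij}=-v_{ji}$ of $e_i \wedge e_j$. Since $\tilde P_i$ has rank $n-2$, there
are relations
\[ \sum_{j \neq i} c_{ij}v_{ij} = 0, \qquad c_{ij} \in 1+\mm. \]
Rescale them so that $c_{in}=c_{ni}$ for $i<n$. Their sum is then
$\sum_{i<j<n}(c_{ij}-c_{ji})v_{ij}=0$. These $v_{ij}$ form a basis of $P_A$, so
$c_{ij}=c_{ji}$ for all $i,j$. Consequently,
$e_i \wedge e_j \mapsto c_{ij}v_{ij}$ is a well-defined automorphism of $P_A$,
and it carries each $A \otimes P_i$ to $\tilde P_i$. Proposition
\ref{refinement} now applies.
\end{proof}

By the {\em wheel} we mean the graph formed by a hexagon and a seventh vertex
joined to the other six.

\begin{lemma}\label{graphs}
The wheel is $\preceq K_4$, and $K_{m,m} \preceq K_5$ for all $m \geq 2$.
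\end{lemma}
\begin{proof}
Let $b_1,\dots,b_m$ be the standard basis of $\CC^m$, and let $b$ be their sum.
We use two systems.
\begin{itemize}
\item $D$ is $\CC^m$ with the standard complete flag, the opposite flag, and the
line $\langle b \rangle$.
\item $D'$ is $\CC^m \oplus \CC b_0$ with the same two flags, each extended by
the whole space, and the two lines $\langle b_0 \rangle$ and
$\langle b_0+b \rangle$.
\end{itemize}
They are rigid for $K_3$ and $K_4$, respectively. Indeed, in a deformation the
first two flags can be made constant, and the orbit of the remaining line or
pair of lines under the stabiliser of these flags is open.

They are also stable. Give the level $t$ of each complete flag the weight $t$.
Give the line in $D$ the gap $1$, and each line in $D'$ the gap $(m+2)/2$. Call
$\omega(V')-(m+1)\dim V'$ the {\em excess} of $V'$. In both systems, the whole
space has excess $-1$, so it is enough to show that proper subspaces have
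non-negative excess. By Example \ref{pivots}, the two complete flags give a
subspace of $\CC^m$ an excess of at least $0$, and of at least $1$ if it is not
a coordinate subspace. A proper subspace of $\CC^m$ containing $b$ is not a
coordinate subspace, which settles $D$. A subspace of $D'$ not contained in
$\CC^m$ gains a further excess of $m+1$ from the top levels, which compensates
for one line. If it contains both lines, then it contains $b$, and the two
complete flags give it an excess of at least $m+2$. This settles $D'$.

We now apply Proposition \ref{refinement} three times. One-dimensional levels
are always simple.

On $K_4$, take $D$ with $m=2$, which consists of three lines $\ell_i$ in a
plane, and add a trivial flag. All seven levels are simple. The levels $\ell_i$
and $D/\ell_j$ are adjacent for $i \neq j$ and form a hexagon, and the level of
the trivial flag is adjacent to all of them. We obtain the wheel.

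On $K_5$, take $D'$ and add a trivial flag. Let $I'$ consist of the level of the
trivial flag, the levels $D'/\langle b_0 \rangle$ and
$D'/\langle b_0+b \rangle$, and the levels $1,\dots,m$ of the first flag. With
their induced flags, the two quotients are isomorphic to $D$, so all these
levels are simple. The resulting graph $\Gamma$ consists of a triangle and $m$
further vertices, each joined to the three vertices of the triangle. Thus
$\Gamma \preceq K_5$.

On $\Gamma$, place $D$ on the triangle and trivial flags on the other vertices.
The $m$ levels of the trivial flags and the $m$ levels of the first flag of $D$
are simple, and they give $K_{m,m} \preceq \Gamma$.
\end{proof}

\subsection{Connected components}

The next construction combines two known devices: von Staudt's constructions, as
in Mn\"ev's theorem \cite{Mn}, and the use of a Veronese embedding to express
equations by linear algebra, as in \cite{R}.

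\begin{proposition}\label{bipartite}
Let $Z$ be a non-empty quasi-projective scheme over $\QQ$ without rational
points. For some $m$, there is a weighted $K_{m,m}$-scheme $Y$ on a space $W$
such that $Y^{ss}=Y^s$ and $Y^s/\PGL(W) \cong Z_{\CC}$.
\end{proposition}
\begin{proof}
After a Veronese embedding, we can write $Z = Z_1 \backslash Z_2$, where $Z_1$
and $Z_2$ are subschemes cut out by rational quadrics in the space $\PP(M)$ of
lines in $M=\CC^h$, $h \geq 2$. Set $W = M \otimes M$ and $q=h^2$. Let
$R_s \subset W$ be the space of symmetric tensors annihilated by the quadrics of
$Z_s$. An $A$-point $[u]$ of $\PP(M)$ lies in $Z_s$ if and only if
$u \otimes u \in A \otimes R_s$. Let $b_1,\dots,b_h$ be the standard basis of
$M$ and $b_0$ their sum. We call
\[ M \otimes b_0, \ \dots, \ M \otimes b_h, \ R_1, \ R_2 \]
the {\em test subspaces}.

As $q \geq 3$, every rational point of $\PP(W)$ can be reached from the $q+1$
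points of the standard projective frame in finitely many steps, each of which
adjoins a point that is the intersection of two subspaces spanned by earlier
points. (This is the net of rationality of \cite{VY}.) Choose a finite set $\Pi$
of rational points, built in this way, such that each test subspace is spanned
by points of $\Pi$.

Fix $[u_\ast] \in Z(\CC)$, and regard subspaces of $W$ as flags. On the left
side of a complete bipartite graph, place the points of $\Pi$ and the test
subspaces. On the right side, place all subspaces spanned by points of $\Pi$,
and one more subspace $U = u_\ast \otimes M$. Add trivial flags so that both
sides have $m$ vertices, and let $Y$ be the $K_{m,m}$-scheme of this system.

Give the $q+1$ frame points on the left the gap $1$, and all other subspaces a
small gap. On their own, $q+1$ points in general position are stable, while
$q+1$ points of which $q$ lie in a hyperplane are not semistable. Hence
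$Y^{ss} = Y^s = \PGL(W) \times Y_\ast$, where $Y_\ast$ is the subscheme on which
the frame points are the standard ones. We show that $Y_\ast$ has the same
$A$-points as $Z_{\CC}$, embedded in $\Fl$ by setting $U = u \otimes M$ and
keeping all other subspaces fixed. As both are locally closed subschemes, this
will prove that they are equal.

Take an $A$-point of $Y_\ast$. Inclusions between left and right subspaces
persist. If the points spanning a right subspace have their original values,
then so does that subspace, since it contains them and has the same rank as
their span. If two right subspaces meeting in a point of $\Pi$ have their
original values, then so does that point. By induction, this holds for all
points of $\Pi$ and all right subspaces other than $U$. It then holds for the
test subspaces, which coincide with their copies on the right.

Each $U \cap (M_A \otimes b_l)$ is a direct summand of rank one, generated by
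some $u_l \otimes b_l$. Those with $l \geq 1$ form a basis of $U$. Expanding
$u_0 \otimes b_0$ in this basis shows that each $u_l$ is a unit multiple of
$u := u_0$. So $U = u \otimes M_A$. Next, $U \cap (A \otimes R_1)$ is a direct
summand of rank one, generated by some $u \otimes u'$. This tensor is symmetric,
so $u'$ is a unit multiple of $u$, and $[u]$ lies in $Z_1$. Finally, the
reduction of $U$ meets $R_2$ trivially, so $[u]$ lies in $Z_{\CC}$.

Conversely, let $[u]$ be an $A$-point of $Z_{\CC}$, with reduction $[\bar u]$,
and let $U = u \otimes M_A$. The space $\bar u \otimes M$ meets $R_2$ trivially.
It contains no point of $\Pi$, because $[\bar u]$ is not rational. It meets
$M \otimes b_l$ and $R_1$ in lines, which lift to the common vectors
$u \otimes b_l$ and $u \otimes u$. By Nakayama's lemma, $U$ and any left
subspace therefore have a common adapted $A$-basis, with an intersection of the
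required rank. All these pairs are thus constant, and we obtain an $A$-point of
$Y_\ast$.
\end{proof}

We can now describe the components of the moduli spaces.

\begin{theorem}\label{components}
Let $X$ be a generic Hopf manifold of dimension $n \geq 3$, and fix
$\delta \in \CC^\ast$. Every connected component of every
$\mathcal{M}_{r,\delta}$ is the complex space associated with a connected
quasi-projective scheme over $\overline{\QQ}$. Moreover:

(i) If $n=3$, all components are smooth and unirational.

(ii) If $n=4$, some component is singular.

(iii) If $n \geq 5$, every connected quasi-projective scheme over
$\overline{\QQ}$ occurs as a component of $\mathcal{M}_{r,\delta}$ for some $r$.
\end{theorem}
\begin{proof}
The first statement and (i) follow from Theorem \ref{moduli} and Proposition
\ref{threefolds}.

For (ii), consider the following flags of points and lines in $\PP^2$. Around
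the hexagon of the wheel, place
\[ (x_1 \in g_1), \quad (y \in \ell_1), \quad (x_2 \in g_2), \quad
\ell_2, \quad \ell_2, \quad \ell_2, \]
and at its centre place a line $g$. Start from a system in which $x_1=x_2=x$ and
$\ell_1=\ell_2=\ell$, the lines $\ell,g_1,g_2$ are distinct and pass through
$x$, the point $y$ differs from $x$, and $g$ misses $x$ and $y$. Its scheme is
open in a $(\PP^1)^3 \times \PP^2$-bundle over
\[ \{ (x_1,x_2,\ell_1,\ell_2) : x_i \in \ell_j \text{ for all } i,j \}. \]
The latter has the two irreducible components $\{x_1=x_2\}$ and
$\{\ell_1=\ell_2\}$, so our system is a singular point. It is stable if we give
$g_1,g_2,g,y$ the gap $1$ and all other subspaces a small gap. Indeed, for these
four subspaces alone, $\CC^3$ has mean weight $-7/3$, whereas proper subspaces
have mean weight at least $-2$. By Lemmas \ref{complete graph} and
\ref{graphs}, some weighted $\Sigma_4$-scheme therefore has a singular stable
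point. Remark \ref{rounding} and Theorem \ref{moduli} give (ii).

For (iii), let $C$ be a connected quasi-projective scheme over
$\overline{\QQ}$. Choose a model of $C$ over a number field other than $\QQ$,
and regard it as a scheme $Z$ over $\QQ$. Then $Z$ is quasi-projective and has
no rational points, and $C_{\CC}$ is a connected component of $Z_{\CC}$. By
Lemmas \ref{complete graph} and \ref{graphs},
\[ K_{m,m} \preceq K_5 \preceq K_n \preceq \Sigma_n. \]
Proposition \ref{bipartite} therefore yields a $\Sigma_n$-scheme $Y$ on some
$\CC^r$, a weighting $\omega$, and a subscheme $Y_1 \subset Y^s(\omega)$, open
and closed in $Y^{ss}(\omega)$, with $Y_1/\PGL_r \cong Z_{\CC}$. Choose jumps
$\nu$ as in Remark \ref{rounding}. Then $Y_1$ is open and closed in $Y^s(\nu)$.
By Theorem \ref{moduli}, $Z_{\CC}$ is isomorphic to an open and closed subspace
of $\mathcal{M}_{r,\delta}$, and $C_{\CC}$ to a connected component.
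\end{proof}

\begin{remark}
The constructions with flags use only the positivity of the $w_i$. When all the
$w_i$ equal $1$, the quotients $Y^s(\nu)/\PGL_r$ are the moduli spaces of
slope-stable toric vector bundles on $\PP^{n-1}$ \cite{K1,P1,Ko}. So (iii) also
holds for stable toric bundles on the single variety $\PP^4$. We do not know
whether (iii) remains true for $n=4$.
\end{remark}

\end{document}
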